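\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Structure formation in inhomogeneous mixtures of interacting dark fluids: global dynamics and the direction of the energy flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Lema\^{\i}tre--Tolman--Bondi (LTB) spacetimes containing cold dark matter (CDM), dark energy (DE) with constant $w<-1/3$ and, optionally, baryons. The dark fluids interact through any scale-free quasi-local coupling, linear or not, that leads from deceleration to acceleration. We integrate the fluctuation equations by quadratures and obtain necessary and sufficient conditions for the absence of shell crossings, together with the exact basins of the past and future attractors. Our main result is that a solution with a collapsing core and an escaping exterior, without shell crossings or negative CDM density, exists if and only if the coupling never transfers energy from CDM to DE during expansion. This excludes even couplings whose homogeneous solutions have positive densities at all times. For a coupling of strength $\alpha$ proportional to the DE density, we also show that CDM can dominate locally at the past attractor only if $w+\alpha<-1/2$.
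\end{abstract}

\section{Introduction}

Since the nature of dark energy (DE) and cold dark matter (CDM) is unknown, an exchange of energy between them is usually described by a phenomenological coupling. A basic test of a coupling is that it should keep the densities non-negative. For Friedman--Lema\^{\i}tre--Robertson--Walker (FLRW) models this test has been carried out for the common linear and non-linear couplings \cite{ABZ,vdW1,vdW2}. A flow from CDM to DE fails it in most cases, but not in all: with a coupling proportional to the product of the dark densities divided by their sum, both stay positive for either direction of the flow \cite{vdW2}.

A cosmological model must also allow structures to form. The Lema\^{\i}tre--Tolman--Bondi (LTB) metrics with anisotropic pressure provide an exact, non-perturbative setting for this question. Their field equations reduce to ordinary differential equations for quasi-local scalars (``q-scalars'') and their fluctuations \cite{S08,S09}. The resulting dynamical systems have been studied for a cosmological constant \cite{SI}, for a coupling proportional to the CDM density \cite{IBSm} or to the DE density \cite{IBS}, and for a coupling proportional to their sum with baryons included \cite{BSAI}. Interacting perfect fluids in relative motion form a different class of spherical models, which has been treated numerically \cite{Lazy}.

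Our starting point is the work of Izquierdo, Blanquet-Jaramillo and Sussman \cite{IBS}. They found seven critical points for the DE driven coupling, determined their linear stability, and concluded that the early evolution is physically plausible for all parameters and both directions of the flow. In a numerical example with flow from CDM to DE they saw the CDM density vanish at a later time. The analyses of the fluctuations in \cite{IBSm,IBS,BSAI} rest on linearisation and sample trajectories, one coupling at a time. They do not determine which data reach the attractors, which avoid shell crossings, or which couplings allow a structure to evolve with non-negative densities.

We answer these questions for a class of couplings that contains an arbitrary function and includes those of \cite{IBSm,IBS,BSAI}.
\begin{itemize}
\item \emph{Structure formation.} Collapsing and escaping regions can coexist without shell crossings or negative CDM density if and only if energy never flows from CDM to DE during expansion. This is strictly stronger than the FLRW positivity test.
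\item \emph{Shell crossings.} We give a necessary and sufficient criterion for their absence, valid also after turnaround. For polynomial coupling functions it consists of finitely many inequalities.
\item \emph{Attractors.} We find their exact basins, including the non-hyperbolic case of \cite{IBS}. The CDM dominated past found there persists for the local densities only if $w+\alpha<-1/2$.
\end{itemize}
Several of our tools come from the theory of dust solutions. These are the linear equation for the radial metric function \cite{GW}, the relation between shell crossings and the gradients of the bang and crunch times \cite{HL}, and the description of the asymptotics by quadratures when there is a cosmological constant \cite{WA}. Shells that divide collapse from expansion were studied in \cite{MLM1,MLM2}.

The article is organised as follows. Section \ref{s:model} introduces the models. In section \ref{s:dyn} we integrate the dynamical system and characterise shell crossings. Section \ref{s:attr} determines the basins of the attractors. The theorem on structure formation is proved in section \ref{s:struc}, and section \ref{s:concl} compares the results with earlier work.

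\section{LTB spacetimes, q-scalars and scale-free couplings}\label{s:model}

We use units with $c=8\pi G/3=1$ and the metric
\begin{equation}
ds^2=-dt^2+\frac{R'^2\,dr^2}{1-K(r)}+R^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
where $R=R(t,r)$, a prime denotes $\partial_r$ and a dot denotes $\partial_t$. The source consists of comoving CDM, DE and uncoupled baryons, with local densities $m$, $e$ and $b$. CDM and baryons are dust. The DE has isotropic pressure $we$, with constant $w<-1/3$, and carries the anisotropic pressure required by the field equations.

A local scalar $A$, its q-scalar $A_q$ and its fluctuations are related by
\begin{equation}\label{q}
A=A_q+\Delta^A,\qquad \Delta^A=\frac{A_q'}{3R'/R},\qquad \delta^A=\frac{\Delta^A}{A_q}.
\end{equation}
Write $H=\dot R/R$ for the Hubble q-scalar and $\KK_q=K/R^2$. Wherever $R>0$, $R'>0$ and $K<1$, the field equations reduce to the following equations on each shell $r=\text{const}$ \cite{S08,S09,IBS,BSAI}:
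\begin{gather}
H^2=m_q+e_q+b_q-\KK_q,\qquad
\dot H=-H^2-\tfrac12\left[m_q+b_q+(1+3w)e_q\right],\label{fried}\\
\dot m_q=-3Hm_q+J_q,\qquad \dot e_q=-3H(1+w)e_q-J_q,\qquad \dot b_q=-3Hb_q.\label{cons}
\end{gather}
As in those works, the coupling is prescribed through $J_q$, and the local transfer rate follows from \eqref{q}. We take the general scale-free form
\begin{equation}\label{J}
J_q=3Hj,\qquad j=Df(x),\qquad D=m_q+e_q,\qquad x=e_q/D,
\end{equation}
with $f$ smooth. On an expanding shell, $f>0$ means a flow from DE to CDM.

A subscript $0$ denotes evaluation on an initial slice $t=t_0$. With $L=R/R_0$ and $\xi=\ln L$, equations \eqref{cons} give
\begin{equation}\label{x}
x_\xi=g(x):=-3wx(1-x)-3f(x),\qquad D_\xi=-3(1+wx)D.
\end{equation}
We call $f$ \emph{admissible} if $g>0$ on an interval $I=(x_-,x_+)$ whose ends are simple zeros of $g$, and
\begin{equation}\label{adm}
1+3wx_->0>1+3wx_+ .
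\end{equation}
The DE fraction then grows from a decelerating value to an accelerating one. Table \ref{tab} lists examples. For $\alpha<0$, each of them has $I\supset(0,1)$, so $I$ covers all data with positive dark q-densities.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$f(x)$ & $x_-$ & $x_+$ & admissible for\\ \hline
$\alpha x$ \ \cite{IBS} & $0$ & $1+\alpha/w$ & $w+\alpha<-1/3$\\
$\alpha(1-x)$ \ \cite{IBSm} & $-\alpha/w$ & $1$ & $\alpha<1/3$\\
$\alpha$ \ \cite{BSAI} & $\frac12(1-\sqrt{1+4\alpha/w})$ & $\frac12(1+\sqrt{1+4\alpha/w})$ & $3\alpha<1+1/(3w)$\\
$\alpha x(1-x)$ \ \cite{ABZ,vdW2} & $0$ & $1$ & $w+\alpha<0$\\ \hline
\end{tabular}
\caption{Examples of admissible couplings.}\label{tab}
\end{table}

Throughout, $f$ is admissible and the initial data are smooth functions on an interval of shells, with
\[
R_0>0,\quad R_0'>0,\quad K<1,\quad H_0>0,\quad D_0>0,\quad x_0\in I,\quad b_{q0}\ge0,
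\]
and with $b_0=0$ wherever $b_{q0}=0$. The \emph{life} of a shell is the maximal time interval of its solution of \eqref{fried}--\eqref{cons}.

\section{The dynamical system}\label{s:dyn}

With $\xi$ as time, the variables $\Omega^A=A_q/H^2$ and $\delta^A$ ($A=m,e,b$), together with $\delta^H$, obey an autonomous system. It has five dimensions without baryons \cite{IBSm,IBS} and seven with them \cite{BSAI}. We work with $A_q$ and $\Delta^A$, which remain regular when $H=0$.

\subsection{Homogeneous subspace}\label{s:hom}

By \eqref{x}, $x(\xi)$ is an increasing bijection of $\mathbb R$ onto $I$, and it approaches $x_\pm$ exponentially. Hence, for some $C_\pm>0$ and $c>0$,
\begin{equation}\label{Das}
D=C_\pm L^{-2\eps_\pm}\left[1+O(L^{\mp c})\right]\quad(\xi\to\pm\infty),\qquad \eps_\pm=\tfrac32(1+wx_\pm).
\end{equation}
Condition \eqref{adm} says that $\eps_->1>\eps_+$. The motion of a shell is governed by
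\begin{equation}
\dot L^2=F(\xi):=L^2(D+b_q)-\KK_{q0}.
\end{equation}
Setting $u=1+3wx$, we find
\begin{equation}\label{convex}
F_\xi=-L^2(uD+b_q),\qquad F_{\xi\xi}=L^2\left[(u^2-3wg)D+b_q\right]>0 .
\end{equation}
Thus $F$ is strictly convex, and by \eqref{Das} it tends to $+\infty$ at both ends. Its unique minimum point $\xi_E$ depends smoothly on $r$. Since $F(0)>0$, the continuous function
\begin{equation}
\phi(r)=\min_{\xi\ge0}F(\xi,r)
\end{equation}
separates three possible futures.
\begin{itemize}
\item If $\phi>0$, the shell \emph{escapes}: $L$ increases to infinity. This takes a finite time when $\eps_+<0$.
\item If $\phi<0$, the shell \emph{collapses}: it turns around at a simple zero $\xi_T\in(0,\xi_E)$ of $F$ and then contracts to $L=0$ in a finite time.
\item If $\phi=0$, then $\xi_E>0$ is a double zero of $F$. The shell has $H>0$ for all $t\ge t_0$, and $\xi\to\xi_E$ as $t\to\infty$.
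\end{itemize}
By convexity, a shell has at most one turning point in its whole life. It starts at a Big Bang ($L=0$) exactly when $F>0$ for all $\xi\le0$.

\subsection{Inhomogeneous subspace}

Let $y=(m_q,e_q,b_q,\KK_q)$, write its evolution as $\dot y=HX(y)$, and let $\Delta$ be the corresponding vector of fluctuations. Define
\begin{equation}
\Gamma=\frac{R'/R}{R_0'/R_0}.
\end{equation}
On each shell, $\Gamma$, $\Gamma\Delta$ and $\Gamma\Delta^H$ are constant multiples of the radial derivatives of $\ln R$, $y$ and $H$. They are therefore smooth throughout the life of the shell. A \emph{shell crossing} is a zero of $\Gamma$.

Radial differentiation of the evolution equations gives
\begin{equation}\label{fl}
\dot\Gamma=3\Delta^H\Gamma,\qquad \dot\Delta=HX_y\Delta+\Delta^HX-3\Delta^H\Delta,
\end{equation}
where $X_y$ is the Jacobian matrix. Since $\dot X=HX_yX$, the vector $v=\Gamma(\Delta-X/3)$ satisfies the linear equation $\dot v=HX_yv$.

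The two dark components of this equation decouple from the others, and we know two solutions for them. One is the dark part of $X$. The other is $(m_q,e_q)$, by Euler's identity, because $j$ is homogeneous of degree one. Adding one third of the first to the second gives the solution $(j,h)$, where
\begin{equation}\label{h}
h=-we_q-j=D\left(\tfrac13g-wx^2\right)>0 .
\end{equation}
The determinant $m_qh-e_qj=D^2g/3$ does not vanish, so $(m_q,e_q)$ and $(j,h)$ form a basis of solutions. The general solution is therefore
\begin{gather}
m=j+\frac{\lambda m_q+\mu j}{\Gamma},\qquad e=h+\frac{\lambda e_q+\mu h}{\Gamma},\label{loc}\\
b=\frac{\sigma}{L^3\Gamma},\qquad \Delta^{\KK}=-\frac23\KK_q+\frac{\nu}{L^2\Gamma},\label{loc2}
\end{gather}
with $\lambda,\mu,\sigma,\nu$ constant on each shell. At $t_0$ we have $\Gamma=1$, which gives
\begin{equation}\label{const}
\begin{aligned}
1+\mu&=\left[\frac{3(m_q\Delta^e-e_q\Delta^m)}{D^2g}\right]_0, &
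\lambda&=1+\frac{\Delta^m_0+\Delta^e_0}{D_0}+(1+\mu)wx_0,\\
\sigma&=b_0, & \nu&=\Delta^{\KK}_0+\tfrac23\KK_{q0}.
\end{aligned}
\end{equation}

It remains to find $\Gamma$. The radial derivative of the first equation in \eqref{fried} is $2H\Delta^H=\Delta^m+\Delta^e+\Delta^b-\Delta^{\KK}$. Substituting $\Delta=X/3+v/\Gamma$ and using $(H^2)_\xi=2\dot H$, we obtain
\begin{equation}\label{S}
H\dot\Gamma-\dot H\Gamma=\tfrac32S,\qquad S(\xi)=D(\lambda-\mu wx)+\sigma L^{-3}-\nu L^{-2}.
\end{equation}
Hence, on both expanding and contracting branches,
\begin{equation}\label{Z}
Z:=\frac{\Gamma}{|H|}\quad\text{satisfies}\quad Z_\xi=\frac{3S}{2|H|^3},\qquad Z|_{t_0}=\frac1{H_0},
\end{equation}
and
\begin{equation}\label{dH}
\delta^H=\frac{\Gamma_\xi}{3\Gamma}=\frac{H_\xi}{3H}+\frac{S}{2H^2\Gamma}.
\end{equation}

At a turning point $\dot H\ne0$, and \eqref{S} gives the value $\Gamma_T=-3S/(2\dot H)$. The functions $Z_{\rm exp}(\xi)$ and $Z_{\rm con}(\xi)$ on the two branches differ by a constant. Since $(\Gamma-\Gamma_T)/H$ is continuous across the turning point,
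\begin{equation}
Z_{\rm con}=Z_{\rm exp}-2\lim_{\xi\to\xi_T}\left(Z_{\rm exp}-\Gamma_T/|H|\right).
\end{equation}
This completes the integration.

We will also use a geometric expression for $\Gamma$. If $T(r)$ is the time at which the shell $r$ passes through a fixed radius with $H\neq0$, then $R'+\dot RT'=0$. At that event
\begin{equation}\label{T}
\Gamma=-\frac{R_0}{R_0'}\,H\,T'(r).
\end{equation}

\subsection{Initial conditions and shell crossing singularities}

\begin{proposition}\label{p:cross}
Let $\mathcal T$ be the life of a shell, or the part of it with $t\ge t_0$, or the part with $t\le t_0$. Then $\Gamma>0$ on $\mathcal T$ if and only if
\begin{enumerate}
\item[(i)] $\liminf Z\ge0$ at each open end of $\mathcal T$;
\item[(ii)] $\Gamma_T>0$, if $\mathcal T$ contains a turning point;
\item[(iii)] $\Gamma>0$ at the instants of $\mathcal T$ at which $S=0$.
\end{enumerate}
If $f$ is a polynomial of degree at most $d$, with $d\ge1$, then $S(\xi)$ either vanishes identically or has at most $2d+1$ zeros. Without baryons the bound is $d+1$.
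\end{proposition}

\begin{proof}
The conditions are clearly necessary. Assume that they hold, and cut $\mathcal T$ into open intervals at $t_0$ and at the turning point. At the cuts $Z$ tends to $1/H_0$ and $+\infty$ respectively, and at the other ends (i) applies. If $Z\le0$ somewhere, then $Z$ attains a non-positive minimum inside one of the intervals. There $S=0$ by \eqref{Z}, contradicting (iii).

To count zeros, put $P=L^2S=L^2D\psi(x)+\sigma/L-\nu$, where $\psi=\lambda-\mu wx$. For any function $\chi(x)$,
\[
(L^2D\chi)_\xi=L^2D\,\LL\chi,\qquad \LL\chi=g\chi_x-u\chi .
\]
We have $\LL1=-u$ and $\LL x=-(1+3w)x-3f$, so $\deg\LL\psi\le d$. For $d=1$ the operator $\LL$ preserves affine functions, and for $d\ge2$ it raises degrees by at most $d-1$. Thus the polynomial $(\LL+1)\LL\psi$ in
\[
L^{-1}(LP_\xi)_\xi=L^2D\,(\LL+1)\LL\psi
\]
has degree at most $2d-1$. If it is not identically zero, the monotonicity of $x(\xi)$ and two applications of Rolle's theorem give at most $2d+1$ zeros of $P$. Otherwise $P=c_1+c_2/L$, which has at most one zero or vanishes identically. When $\sigma=0$, one application of Rolle's theorem to $P_\xi=L^2D\LL\psi$ gives the bound $d+1$.
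\end{proof}

\section{Attractors and their basins in terms of the coupling}\label{s:attr}

We call an orbit \emph{regular} to the past or to the future if $\Gamma>0$ in that direction. Proposition \ref{p:cross} decides this from the initial data.

\subsection{The past attractor}

Consider a shell that starts at a Big Bang. Put $\bar\eps=\eps_-$ if $b_q=0$, and $\bar\eps=\max(\eps_-,3/2)$ otherwise. As $L\to0$ we have $H\sim CL^{-\bar\eps}$ and $H_\xi/H\to-\bar\eps$, while $S/H^2$ stays bounded. Equation \eqref{Z} gives
\begin{equation}\label{Zm}
\Gamma=Z_-H+O(1),\qquad Z_-=\frac1{H_0}-\frac32\int_{-\infty}^0\frac{S}{H^3}\,d\xi .
\end{equation}
There are three cases.
\begin{itemize}
\item If $Z_-<0$, a shell crossing occurs before $t_0$.
\item If $Z_->0$, then $\Gamma\to\infty$. By \eqref{loc} and \eqref{dH}, $\delta^H\to-\bar\eps/3$, while $(m-j)/D$ and $(e-h)/D$ tend to zero. This state is the past attractor.
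\item If $Z_-=0$, then $\Gamma$ is bounded, which is incompatible with $(\ln\Gamma)_\xi=3\delta^H\to-\bar\eps$.
\end{itemize}
The basin therefore consists exactly of the past regular orbits with $Z_->0$. For $f=\alpha x$ and $b=0$ the limit is the point $PC2$ of \cite{IBS}, with $(\delta^m,\delta^e,\delta^H)=(-1,-1-w-\alpha,-1/2)$.

Since $\delta^m\to-1$ there, the limit $\Omega^m\to1$ does not by itself determine the local composition.

\begin{proposition}\label{p:past}
Suppose $x_-=0$, and put $\alpha=f_x(0)$ and $s=w+\alpha<0$. Along an orbit in the basin of the past attractor, the following hold as $L\to0$.
\begin{enumerate}
\item[(a)] If $s<-1/2$ and $\lambda\neq0$, then $e/m\to0$ and $m$ has the sign of $\lambda$.
\item[(b)] If $s=-1/2$, then $m/e$ has a finite limit.
\item[(c)] If $s>-1/2$, then $m/e\to\alpha/|s|$. In particular, $m$ becomes negative if $\alpha<0$.
\end{enumerate}
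\end{proposition}

\begin{proof}
Here $f(0)=0$, $g_x(0)=-3s$ and $\bar\eps=3/2$. Hence $x\Gamma\sim CL^{-3(s+1/2)}$ with $C>0$. By \eqref{loc},
\[
\Gamma m/D=\lambda+o(1)+\left[\alpha+o(1)\right]x\Gamma,\qquad
\Gamma e/D=\left[|s|+o(1)\right]x\Gamma .
\]
In the three cases $x\Gamma$ tends to zero, to $C$ and to infinity, respectively.
\end{proof}

For example, take the model of \cite{IBS} with $w=-0.4$ and $\alpha=-0.05$. Every orbit with $e_q>0$ that leaves $PC2$ has negative local CDM density at early times. The plausibility of the early evolution thus does not extend to all parameters. It does hold for the values near $w=-1$ emphasised in \cite{IBS}, provided that $\lambda>0$.

\subsection{The future attractor}

On an escaping shell, $(\Omega^m,\Omega^e,\Omega^b)\to(1-x_+,x_+,0)$. Put
\[
\eps=\eps_+,\qquad \lambda_+=\lambda-\mu wx_+,
\]
and let $Z_+$ be the limit of $Z$ as $\xi\to\infty$ whenever this is finite.

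\begin{proposition}\label{p:fut}
For an escaping shell the following hold.
\begin{enumerate}
\item[(a)] Let $\eps>0$. A shell crossing occurs if $\lambda_+<0$. A future regular orbit has $(\delta^H,\delta^e)\to(0,0)$ if and only if $\lambda_+>0$.
\item[(b)] Let $\eps=0$. A shell crossing occurs if $\lambda_+<0$. A future regular orbit with $\lambda_+>0$ satisfies
\begin{equation}\label{log}
\delta^H\sim\frac1{3\ln L},\qquad \delta^e\sim\frac2{3\ln L}.
\end{equation}
If $\lambda_+=0$, then $Z_+$ is finite, and a future regular orbit has $(\delta^H,\delta^e)\to(0,0)$ if and only if $Z_+>0$.
\item[(c)] Let $\eps<0$. Then $Z_+$ is finite, and a shell crossing occurs if $Z_+<0$. A future regular orbit has $(\delta^H,\delta^e)\to(-\eps/3,-2\eps/3)$ if and only if $Z_+>0$.
\end{enumerate}
If $x_+\ne1$, the same statements hold with $\delta^m$ in place of $\delta^e$.
\end{proposition}

\begin{proof}
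By \eqref{Das} and $\eps<1$, for small $c>0$ we have
\[
H=CL^{-\eps}\left[1+O(L^{-c})\right],\qquad \frac{H_\xi}{H}=-\eps+O(L^{-c}),\qquad \frac{S}{H^2}=\lambda_++O(L^{-c}).
\]
Integration of \eqref{Z} gives
\[
\Gamma=
\begin{cases}
3\lambda_+/(2\eps)+O(L^{-c}), & \eps>0,\\
\frac32\lambda_+\xi+O(1), & \eps=0,\ \lambda_+\ne0,\\
CZ_++O(L^{-c}), & \eps=0,\ \lambda_+=0,\\
Z_+H+O(1), & \eps<0.
\end{cases}
\]
A negative leading coefficient forces a zero of $\Gamma$. By \eqref{h}, $h/e_q=-wx_++O(L^{-c})$, and the same is true of $j/m_q$ if $x_+\neq1$. For a positive leading coefficient, \eqref{loc} and \eqref{dH} therefore give
\[
\delta^H=-\frac\eps3+\frac{\lambda_+}{2\Gamma}+O(L^{-c}),\qquad
\delta^e=-\frac{2\eps}3+\frac{\lambda_+}{\Gamma}+O(L^{-c}),
\]
with the second formula valid also for $\delta^m$ if $x_+\ne1$. The stated limits follow.

If the leading coefficient vanishes, then $\Gamma=O(L^{-c})$ for $\eps\ge0$ and $\Gamma=O(1)$ for $\eps<0$. Since $(\ln\Gamma)_\xi=3\delta^H$, the stated limit of $\delta^H$ is then impossible.
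\end{proof}

At fixed initial q-scalars, $\lambda_+$ and $Z_\pm$ are non-constant affine functions of the initial fluctuations. Thus, outside one hyperplane, every escaping orbit either meets a shell crossing or converges to the stated limit.

\subsection{The coupling driven by dark energy}

Let $f=\alpha x$, $b=0$ and $s=w+\alpha$, so that $\eps=\frac32(1+s)$ and $h=-se_q$. With the positive constants $M=m_{q0}+\alpha e_{q0}/s$ and $N=we_{q0}/s$, the solution becomes
\begin{gather}
H^2=\frac{M}{L^{3}}+\frac{N}{L^{3(1+s)}}-\frac{\KK_{q0}}{L^{2}},\qquad
S=\frac{\lambda M}{L^{3}}+\frac{\lambda_+N}{L^{3(1+s)}}-\frac{\nu}{L^{2}},\label{HS}\\
e=e_q\left(-s+\frac{\lambda_+}{\Gamma}\right),\qquad m=\frac{\lambda M}{L^3\Gamma}-\frac{\alpha}{s}\,e,\label{me}
\end{gather}
where $\lambda M=m_0+\alpha e_0/s$ and $\lambda_+=1+s+\delta^e_0$. The formula for $e$ already appears in \cite{IBS}.

For $\alpha\ne0$, cases (a) and (c) of Proposition \ref{p:fut} give the basins of the points $PC4$ and $PC6$ of \cite{IBS}. Case (b) settles the non-hyperbolic case $1+w+\alpha=0$. There, any $\delta^e_0<0$ on an escaping shell leads to a shell crossing, however small it is. Regular orbits with $\delta_0^e>0$ decay at the rate \eqref{log}, which is independent of the data.

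We can also give the analogue of the Hellaby--Lake conditions \cite{HL}. Let $\alpha\ge0$ and $-1\le s<-1/2$, and consider a shell with $\lambda_+\neq0$ that starts at a Big Bang and escapes. \emph{It has $\Gamma>0$ and $m,e\ge0$ throughout its life if and only if}
\begin{equation}\label{HLc}
Z_-\ge0,\qquad m_0\ge\frac{\alpha}{|s|}\,e_0,\qquad \delta^e_0>-(1+s),\qquad Z(\xi_*)>0,
\end{equation}
\emph{where $\xi_*$ is the largest zero of $S$. The last condition is omitted if $S$ has no zero.}

Indeed, the first, third and fourth conditions are necessary by \eqref{Zm} and Propositions \ref{p:cross} and \ref{p:fut}. The second says that $\lambda\ge0$. It is necessary because $\Gamma=O(L^{-3/2})$ and $s<-1/2$ give $L^3\Gamma m\to\lambda M$ as $L\to0$. Conversely, under \eqref{HLc} the function $L^2S$ is strictly convex in $\xi$. If it has a zero before $\xi_*$, then $Z$ increases from $Z_-$ up to that zero and is positive there. Also $Z\to\infty$ in the future. Proposition \ref{p:cross} gives $\Gamma>0$, and \eqref{me} gives $m,e\ge0$.

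The interior condition $Z(\xi_*)>0$ cannot be dropped. If $\nu\to+\infty$ with the other constants fixed, then $Z_-\to+\infty$, whereas $Z(1)\to-\infty$.

As an application, consider the profiles used in \cite{IBS}:
\[
m_0=\frac{9.1}{1+R_0^3},\qquad e_0=0.55,\qquad \KK_0=-4.1+\frac{11.6}{1+R_0^2}.
\]
Near the centre, $\Delta^e_0=0$, $\Delta^m_0=O(R_0^3)$ and $\Delta^{\KK}_0=-4.64R_0^2+O(R_0^4)$. For all three parameter choices of that paper, $M>9>\KK_{q0}$ there, so $F$ is bounded away from zero for $\xi\le0$. Inserting $1/H_0=-\frac12\int_{-\infty}^0(H^2)_\xi H^{-3}d\xi$ and \eqref{HS} into \eqref{Zm} gives
\[
Z_-=-\frac32\int_{-\infty}^0\frac{\Delta^m_0L^{-3}-\Delta^{\KK}_0L^{-2}}{H^3}\,d\xi=-CR_0^2+O(R_0^3),\qquad C>0 .
\]
Hence all shells with sufficiently small $R_0>0$ have a shell crossing in their past and do not come from $PC2$.

\section{Structure formation scenarios}\label{s:struc}

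A \emph{dividing shell} is a shell that is a limit both of collapsing shells and of escaping shells. If both kinds are present, a dividing shell exists unless $\phi$ vanishes on a whole interval. Indeed, in the absence of such an interval the closures of $\{\phi<0\}$ and $\{\phi>0\}$ cover the connected range of $r$, and so they meet.

We say that a solution \emph{forms a structure} if it has a dividing shell. When there are no baryons we ask only for one collapsing shell and one escaping shell. A solution is \emph{viable} if $\Gamma>0$ and $m\ge0$ on every shell from $t_0$ to the end of its life. No condition is imposed before $t_0$.

\begin{theorem}
For an admissible coupling the following statements are equivalent.
\begin{enumerate}
\item[(A)] $f\ge0$ on $I$.
\item[(B)] Some viable solution forms a structure.
\item[(C)] For every expanding flat FLRW background with $D>0$, $x\in I$ and $b\ge0$, there is a smooth solution that equals the background outside a comoving ball and has a regular centre, a simultaneous Big Bang, a collapsing core and a dividing shell. It satisfies $R'>0$, $m>0$, $e>0$ and $b\ge0$ throughout the life of every shell.
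\end{enumerate}
\end{theorem}

Clearly (C) implies (B). We prove the two remaining implications in turn.

\subsection{Energy flow from CDM to DE: the obstruction}

We show that (B) implies (A). The mechanism is that shells close to a dividing shell linger near the static radius for very different times. They are stretched radially without bound, and by \eqref{loc} their local CDM density approaches $j$.

Let $\phi(r_*)=0$, fix $\xi_1\ne\xi_E(r_*)$, and put $R_1=R_0(r_*)\exp\xi_1$. Assume that one of the following holds:
\begin{enumerate}
\item[(1)] $\xi_1>\xi_E(r_*)$, and $r_*$ is a limit of escaping shells;
\item[(2)] $\xi_1<\xi_E(r_*)$, and $r_*$ is a limit of collapsing shells.
\end{enumerate}
Write $\xi_1(r)=\ln[R_1/R_0(r)]$. Choose an interval $U$ around $r_*$ so small that, for $r\in U$, we have $\xi_E(r)>0$ and $F(\xi_1(r),r)>0$, and $\xi_1(r)-\xi_E(r)$ keeps its sign.

In case (1), each escaping shell in $U$ passes outwards through $R_1$ at a finite time $T(r)>t_0$. In case (2), each collapsing shell in $U$ has $\xi_1(r)<\xi_T(r)$, because $F$ decreases for $\xi<\xi_E$. It therefore passes inwards through $R_1$ at a finite time $T(r)>t_0$. In both cases $T$ is smooth, by the implicit function theorem.

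Take a shell $r_1\in U$ of the relevant kind, and let $\bar r$ be the first zero of $\phi$ on the way from $r_1$ to $r_*$. All shells strictly between $r_1$ and $\bar r$ are of the same kind as $r_1$. The shell $\bar r$ has $H>0$ for all $t\ge t_0$, and in case (1) it also has $R<R_1$ for all $t\ge t_0$. By continuous dependence on initial data, nearby shells share these properties on any given compact time interval. Hence $T(r)\to\infty$ as $r\to\bar r$, and $T'$ is unbounded between $r_1$ and $\bar r$.

Since $r_1$ can be taken arbitrarily close to $r_*$, there are shells $r_n\to r_*$ with $|T'(r_n)|\to\infty$. Consider the events $(T(r_n),r_n)$, all of which have $R=R_1$. Along this sequence $|H|$, $m_q$, $j$, $\lambda$ and $\mu$ converge to their values at $(\xi_1,r_*)$, because they are continuous functions of $(\xi,r)$. The limit of $|H|$ is positive. Equation \eqref{T} gives $|\Gamma|\to\infty$, and then \eqref{loc} gives
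\begin{equation}\label{limit}
m\bigl(T(r_n),r_n\bigr)\longrightarrow D(\xi_1,r_*)\,f\bigl(x(\xi_1,r_*)\bigr).
\end{equation}
Viability therefore requires $f(x(\xi_1,r_*))\ge0$.

If $r_*$ is a dividing shell, this applies to every $\xi_1\ne\xi_E(r_*)$. As $x(\cdot,r_*)$ maps $\mathbb R$ onto $I$, continuity gives $f\ge0$ on $I$.

Without baryons, \eqref{convex} shows that $x(\xi_E)=-1/(3w)$ on every shell. We may then apply case (1) at a boundary point of $\{\phi>0\}$ and case (2) at a boundary point of $\{\phi<0\}$, even if these points differ. The first gives $f\ge0$ on $(-1/(3w),x_+)$ and the second gives $f\ge0$ on $(x_-,-1/(3w))$. This proves (A).

\subsection{Energy flow from DE to CDM: regular structures}

We show that (A) implies (C). As in the familiar compensated dust models, we give the shells a common bang time and vary only their curvature.

From $f\ge0$ and $g>0$ we get $x(1-x)>0$ on $I$, so $m_q>0$ and $e_q>0$. Regard the background densities as functions of the scale factor $a$, and put $\Phi(a)=a^2(D+b_q)$. By section \ref{s:hom}, $\Phi$ is strictly convex in $\ln a$ and has a minimum $k_E>0$ at some $a_E$. Let $a(t,k)$ be the solution of
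\begin{equation}
\dot a^2=\Phi(a)-k,\qquad \ddot a=\tfrac12\Phi_a,\qquad a\to0\quad\text{as }t\to0^+ .
\end{equation}
It is smooth in $(t,k)$. For small $t$ this follows from $t=\int_0^a(\Phi-k)^{-1/2}d\tilde a$, and for later times it follows from the second order equation.

We claim that $\eta=\partial a/\partial k$ is negative throughout the life of the solution. During expansion, differentiation of the integral gives
\begin{equation}\label{eta}
\eta=-\frac{\dot a}{2}\int_0^a(\Phi-k)^{-3/2}\,d\tilde a<0 .
\end{equation}
This settles the case $k\le k_E$. If $k>k_E$, then $a<a_E$ at all times. In that range $\Phi_a<0$, and
\[
a^2\Phi_{aa}=(a\partial_a)^2\Phi-a\Phi_a>0 .
\]
Since $\Phi$ is decreasing, \eqref{eta} gives $|\eta|\le a/(2\dot a^2)$, which tends to zero as $t\to0^+$. There is thus an early time at which $\eta<0$ and $\dot\eta<0$. The equation $\ddot\eta=\frac12\Phi_{aa}\eta$ keeps both negative from then on, through turnaround and collapse. This proves the claim.

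Now choose a smooth non-increasing function $k(r)$ that is constant and larger than $k_E$ near $r=0$, takes the value $k_E$ exactly once, and vanishes for $r\ge r_b$, where $r_b^2k(0)<1$. Set
\[
R=r\,a(t,k(r)),\qquad K=r^2k(r),
\]
and let the q-densities be the background functions evaluated at $a(t,k(r))$. Equations \eqref{fried}--\eqref{J} hold on every shell. The solution is a closed FLRW model near the centre and equals the background for $r\ge r_b$. All shells are expanding at a sufficiently small $t_0>0$. Those with $k>k_E$ collapse, those with $k<k_E$ escape, and the one with $k=k_E$ is a dividing shell.

Since $k'\le0$ and $\eta<0$,
\[
\gamma:=\frac{rR'}{R}=1+\frac{rk'\eta}{a}\ge1 ,
\]
so there are no shell crossings. Finally, \eqref{q} gives $\Delta=\frac13(1-1/\gamma)X$, that is,
\begin{equation}
m=\frac{m_q}{\gamma}+\Bigl(1-\frac1\gamma\Bigr)j,\qquad
e=\frac{e_q}{\gamma}+\Bigl(1-\frac1\gamma\Bigr)h,\qquad b=\frac{b_q}{\gamma}.
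\end{equation}
We have $j\ge0$ by (A) and $h>0$ by \eqref{h}. Hence $m>0$, $e>0$ and $b\ge0$, which completes the proof of the theorem. \qed

\section{Conclusions}\label{s:concl}

We have integrated the quasi-local dynamical system of LTB mixtures for every admissible scale-free coupling. This turns the local stability results of \cite{IBSm,IBS,BSAI} into exact descriptions of the basins of attraction, and it supplies the shell crossing criterion that was missing for these models.

The main conclusion concerns the direction of the energy flow. Viable structure formation is possible exactly when $f\ge0$ on $I$. For each coupling in table \ref{tab} this means $\alpha\ge0$. The breakdown seen numerically in \cite{IBS} for one profile with $\alpha<0$ therefore cannot be avoided by another choice of profile: every solution that forms a structure develops a shell crossing or a negative CDM density. Couplings that change sign in $I$ are excluded as well, however weak their negative part.

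This obstruction is not a consequence of negative densities in the FLRW background. For $f=\alpha x(1-x)$ with $\alpha<0$, both background densities are positive at all times, and for $w>-1$ the model passes the viability tests of \cite{vdW2}. Nevertheless, it admits no viable LTB structure.

The theorem has two limitations. First, it concerns the complete future evolution. The negative densities in \eqref{limit} may appear only late, so the result is a consistency condition and not an observational bound. Second, it concerns comoving fluids whose coupling is prescribed on the q-scalars, as in \cite{IBSm,IBS,BSAI}. We have not treated couplings prescribed on the local densities, or fluids in relative motion \cite{Lazy}. Our result shows that a description of structure formation with a flow from CDM to DE, valid for all times, must leave the class of models considered here.

\begin{thebibliography}{99}
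\bibitem{ABZ} F. Ar\'evalo, A. P. Bacalhau and W. Zimdahl, \emph{Cosmological dynamics with non-linear interactions}, arXiv:1112.5095.
\bibitem{vdW1} M. van der Westhuizen, A. Abebe and E. Di Valentino, \emph{I. Linear interacting dark energy: analytical solutions and theoretical pathologies}, arXiv:2509.04495.
\bibitem{vdW2} M. van der Westhuizen, A. Abebe and E. Di Valentino, \emph{II. Non-linear interacting dark energy: analytical solutions and theoretical pathologies}, arXiv:2509.04494.
\bibitem{S08} R. A. Sussman, \emph{Quasi-local variables in spherical symmetry: numerical applications to dark matter and dark energy sources}, arXiv:0801.3324.
\bibitem{S09} R. A. Sussman, Phys. Rev. D \textbf{79} (2009) 025009.
\bibitem{SI} R. A. Sussman and G. Izquierdo, \emph{A dynamical systems study of the inhomogeneous $\Lambda$CDM model}, arXiv:1004.0773.
\bibitem{IBSm} G. Izquierdo, R. C. Blanquet-Jaramillo and R. A. Sussman, \emph{Dynamics of a spherically symmetric inhomogeneous coupled dark energy model with coupling term proportional to non relativistic matter}, arXiv:1705.08351.
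\bibitem{IBS} G. Izquierdo, R. C. Blanquet-Jaramillo and R. A. Sussman, \emph{Interactive mixture of inhomogeneous dark fluids driven by dark energy: a dynamical systems analysis}, arXiv:1711.09627.
\bibitem{BSAI} R. C. Blanquet-Jaramillo, R. A. Sussman, M. A. Ag\"uero Granados and G. Izquierdo, \emph{Evolution equations dynamical system of the Lema\^{\i}tre--Tolman--Bondi metric containing coupled dark energy}, arXiv:2202.07635.
\bibitem{Lazy} K. Kainulainen, E. D. Schiappacasse, L. Tenhu and O. V\"ais\"anen, \emph{LazyTB: extended LTB-solutions with multiple interacting fluids}, arXiv:2610.09625.
\bibitem{GW} S. W. Goode and J. Wainwright, Phys. Rev. D \textbf{26} (1982) 3315.
\bibitem{HL} C. Hellaby and K. Lake, Astrophys. J. \textbf{290} (1985) 381.
\bibitem{WA} J. Wainwright and S. Andrews, Class. Quantum Grav. \textbf{26} (2009) 085017.
\bibitem{MLM1} J. P. Mimoso, M. Le Delliou and F. C. Mena, \emph{Separating expansion from contraction in spherically symmetric models with a perfect-fluid}, arXiv:0910.5755.
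\bibitem{MLM2} J. P. Mimoso, M. Le Delliou and F. C. Mena, \emph{Local conditions separating expansion from collapse in spherically symmetric models with anisotropic pressures}, arXiv:1302.6186.
\end{thebibliography}

\end{document}
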